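\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bg}{\bar g}
\newcommand{\vr}{\varrho}
\newcommand{\dR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uS}{\underline{\mathcal S}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

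\title[Singular sets on Poincar\'e-Einstein manifolds]{A short proof and a correction of the measure estimates for singular sets on Poincar\'e-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Sire and Zhang stated three uniform Hausdorff measure estimates for the singular sets of a $\gamma$-harmonic function on the conformal infinity of a Poincar\'e-Einstein manifold $X^{n+1}$, and of its extension. We give a short proof of the two $(n-1)$-dimensional estimates, based on unique continuation, compactness and Rolle's theorem. It uses neither quantitative stratification nor $\epsilon$-regularity, removes the obstruction-flat hypothesis, and yields Minkowski estimates with the sharp exponent. The third estimate is false, already on the round sphere. We give a counterexample and prove a corrected version.
\end{abstract}

\maketitle
\tableofcontents

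\section{Introduction}

This paper revisits the main theorem of Jiang, Sire and Zhang \cite[Theorem 1.4]{JSZ}, which consists of three inequalities. Two of them have an elementary proof, given in Sections \ref{s:prelim} and \ref{s:main}. The third does not hold, so the theorem cannot be proved exactly as stated. Section \ref{s:codim2} disproves that inequality and supplies a replacement.

\subsection{Background and setup}

For a second order elliptic equation, a bound on the frequency of a solution controls its zero set in codimension one and its singular set in codimension two; see \cite{HS,HHL,CNV,NV}. For the fractional Laplacian on $\dR^n$, Sire, Terracini and Tortone \cite{STT} used the extension of Caffarelli and Silvestre \cite{CS} to stratify the singular set and to bound the measure of the zero set. The paper \cite{JSZ} treats the fractional operators of conformal geometry, whose definition we now recall.

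Let $(X^{n+1},g_+)$, $n\geq2$, be a Poincar\'e-Einstein manifold with smooth conformal infinity $(M,[h])$. Let $\bg=\vr^2g_+$ be the Fefferman-Graham compactification \cite{FG}, so that $-\Delta_{g_+}\log\vr=n$ and $\bg|_M=h$. Fix $\gamma\in(0,1)$ and put
\[
a=1-2\gamma\in(-1,1),\qquad \sigma=\tfrac n2-\gamma .
\]
We keep two standing assumptions of \cite{JSZ}. The first is $\lambda_1(-\Delta_{g_+})>\frac{n^2}4-\gamma^2$, which is needed to define the operator. The second is the following normalization of scale, Assumption (5) in \cite[Section 4]{JSZ}:
\begin{equation}\label{e:A}
\text{the normal exponential map of $M$ in $(\overline X,\bg)$ is a diffeomorphism on $M\times[0,2]$.}
\end{equation}

Each $f\in C^\infty(M)$ determines a unique solution of
\begin{equation}\label{e:poisson}
\Delta_{g_+}u+\sigma(n-\sigma)u=0\quad\text{in }X
\end{equation}
such that $U=\vr^{-\sigma}u$ has boundary value $f$. The function $U$ is the Caffarelli-Silvestre type extension of $f$. The fractional GJMS operator $P_{2\gamma}f$ is a nonzero constant multiple of $\lim_{\vr\to0}\vr^a\p_\vr U$; see \cite{GZ,CG}.

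Extend $\bg$, $\vr$ and $U$ evenly to the double $\fX$ of $\overline X$. Write $\cB_r(p)$ for balls in $\fX$ and $B_r(p)$ for balls in $M$. We call $(f,p)$ \emph{$\Lambda$-admissible} if $f\in C^\infty(M)$ is $\gamma$-harmonic on $B_2(p)$, that is, $P_{2\gamma}f=0$ there, and
\begin{equation}\label{e:energy}
\cE_f(p,2)=\frac{2\int_{\cB_2(p)}\vr^a|\nabla_{\bg}U|^2\dvol_{\bg}}{\int_{\p\cB_2(p)}\vr^aU^2\,d\cH^n}\leq\Lambda .
\end{equation}
In particular the denominator is not zero. The sets studied in \cite{JSZ} are
\[
\cZ(f)=\{f=0\},\qquad \cS(f)=\{f=|\nabla f|=0\},\qquad \cS(U)=\{x\in M: U(x)=|\nabla U(x)|=0\}.
\]
The \emph{horizontal} part $\uS(f)$ consists of the points of $\cS(f)$ at which the leading Taylor polynomial of $f$ is harmonic, and $\fS(f)=\cS(f)\setminus\uS(f)$.

\subsection{Main results}

Theorem 1.4 of \cite{JSZ} assumes that $[h]$ is obstruction flat if $n$ is even. It asserts that every $\Lambda$-admissible pair satisfies
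\begin{gather}
\cH^{n-1}(\cS(U)\cap B_1(p))\leq C,\qquad \cH^{n-1}(\fS(f)\cap B_1(p))\leq C,\label{e:true}\\
\cH^{n-2}(\uS(f)\cap B_1(p))\leq C,\label{e:false}
\end{gather}
with $C=C(\Lambda,n,\gamma,g_+,h)$. Let $\Cov_r(E)$ be the least number of balls of radius $r$ that cover $E$.

\begin{theorem}[Covering and Hausdorff measure estimates]\label{t:main}
For every $\Lambda>0$ there is $C=C(\Lambda,n,\gamma,g_+,h)$ such that every $\Lambda$-admissible pair satisfies
\begin{equation}\label{e:cover}
\Cov_r\big(\cZ(f)\cap B_{3/2}(p)\big)\leq Cr^{1-n},\qquad 0<r\leq1 .
\end{equation}
In particular \eqref{e:true} holds, with no assumption on the obstruction tensor.
\end{theorem}

By \eqref{e:cover}, the $r$-neighborhood of $\cZ(f)\cap B_{3/2}(p)$ has volume at most $Cr$ in $M$ and at most $Cr^2$ in $\overline X$. So we also recover the nodal estimate of \cite[Theorem 1.1]{JSZ}. The Minkowski estimates for $\cS(U)$ and $\fS(f)$ in \cite[Theorems 1.2 and 1.3]{JSZ} follow as well, without the loss $r^{-\tau}$.

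\begin{theorem}[Failure of the horizontal estimate]\label{t:counter}
Let $n\geq2$ and $\gamma\in(0,1)$. Let $X$ be hyperbolic space and let $h$ be a round metric of large radius. There are $\Lambda>0$ and $p\in M$ such that $\cH^{n-2}(\uS(f)\cap B_1(p))$ is unbounded over the $\Lambda$-admissible pairs $(f,p)$. Thus \eqref{e:false} is false.
\end{theorem}

The mechanism can be seen in the function $x_n^3+\epsilon x_n\sin(Kx_1)$. At each point with $x_n=0$ and $Kx_1\in\pi\mathbb Z$, its leading term is a harmonic quadratic. The measure of this set grows with $K$, while for small $\epsilon$ the function is as close to $x_n^3$ as we wish.

To state the corrected estimate, let $\cP$ be the set of polynomials $c\,\ell^m$, where $c\in\dR$, $m\geq1$ and $\ell$ is a linear form of norm one. Let $\|\cdot\|$ be the supremum norm on the unit ball. The set $\cP$ is closed in this norm, because $\ell^m\to0$ in the open ball as $m\to\infty$. We say that $f$ is \emph{$(\eta,s)$-symmetric at $x$} if $\varphi=f(\exp_x(s\,\cdot))$ satisfies $\|\varphi-P\|<\eta\|\varphi\|$ for some $P\in\cP$. Put
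\[
\cS_\eta(f)=\{x\in\cZ(f): \text{there is no $s\in(0,\eta)$ for which $f$ is $(\eta,s)$-symmetric at $x$}\}.
\]
This is a version of the $(n-2)$-nd quantitative stratum of \cite{CNV,JSZ}. A harmonic polynomial of degree at least two is not in $\cP$, so $\uS(f)\subset\bigcup_{\eta>0}\cS_\eta(f)$.

\begin{theorem}[Estimates in codimension two]\label{t:codim2}
Let $(f,p)$ be $\Lambda$-admissible and let $0<r\leq1$.
\begin{enumerate}
\item For every $\eta\in(0,1)$ we have $\Cov_r(\cS_\eta(f)\cap B_1(p))\leq C_\eta r^{2-n}$. In particular
\[
\cH^{n-2}(\cS_\eta(f)\cap B_1(p))\leq C_\eta .
\]
\item Suppose that $g_+$ has a $C^\infty$ compactification, as in \cite[Section 4]{JSZ}. Then, in the coordinates \eqref{e:A},
\[
\Cov_r\big(\{z\in B_1(p)\times[0,\tfrac12]:U(z)=|\nabla U(z)|=0\}\big)\leq Cr^{1-n}.
\]
\end{enumerate}
Here $C$ depends on $\Lambda,n,\gamma,g_+,h$, and $C_\eta$ depends also on $\eta$.
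\end{theorem}

By Theorem \ref{t:counter}, the dependence on $\eta$ cannot be removed. Part (2) shows that the estimate for $\cS(U)$ remains true when the singular set of $U$ is not restricted to the boundary.

\subsection{Outline of the proof and organization of the paper}

The argument of \cite{JSZ} combines a uniform almost monotonicity formula, cone splitting, a multiscale covering, the classification of planar tangent maps, and an $\epsilon$-regularity theorem built on \cite{HHL}. Our starting point is that both sets in \eqref{e:true} lie in $\cZ(f)$. A codimension one estimate for a single smooth function on $M$ is therefore enough. We prove it in three steps.
\begin{enumerate}
\item Admissible functions are compact in $C^\infty_{\rm loc}$ up to scaling. This needs only tangential regularity, so logarithmic terms in the metric do no harm.
\item A limit function cannot vanish to infinite order. This concerns one solution at one point, so no uniformity is needed.
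\item Near a point of finite order, Rolle's theorem gives \eqref{e:cover} for all nearby functions.
\end{enumerate}

These steps have well-known precedents. Step (2) uses the frequency method of Garofalo and Lin \cite{GL}. Unique continuation for the extension equation, including the passage from the trace to the extension, was developed in \cite{FF,Ru,Yu}. That finite order alone bounds the measure of a zero set goes back to Yomdin \cite{Yo} and B\"ar \cite{Bar}, and the tube estimate in step (3) is a theorem of Batchourine and Fefferman \cite{BF}. We include short proofs of all three steps. Beyond textbook analysis, Theorem \ref{t:main} relies only on the boundary expansions recalled in Section \ref{ss:PE} and on interior unique continuation.

Section \ref{s:prelim} contains the regularity and trace estimates, and Section \ref{s:main} proves Theorem \ref{t:main}. Section \ref{s:codim2} proves Theorems \ref{t:counter} and \ref{t:codim2}; it is not used in the proof of Theorem \ref{t:main}.

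\medskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item Near $M$ we use coordinates $z=(x,y)$ with $y\geq0$, and $Q_r=\{|x|<r,\ 0\leq y<r\}$.
\item $L^{2,a}$ and $H^{1,a}$ are the Lebesgue and Sobolev spaces with weight $\vr^a$, or locally $y^a$.
\item A smooth function has \emph{order} $d\geq0$ at a point if its first nonzero Taylor term there has degree $d$.
\item The positive constants $c$ and $C$ may change from line to line.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Poincar\'e-Einstein metrics and the extension problem}\label{ss:PE}

We use the following standard facts.
\begin{enumerate}
\item[(a)] On a collar of $M$ we have $g_+=y^{-2}(dy^2+g_y)$ with $g_0=h$. The tensors $g_y$ and $y^{-1}\p_yg_y$, with all their $x$-derivatives, are continuous up to $y=0$ \cite{Gr,CDLS}.
\item[(b)] The quotient $\vr/y$ is $C^1$ up to $M$, where it has value $1$ and zero differential \cite[Theorem 3.1]{FG}. In particular $\bg$ is a $C^1$ metric on $\fX$.
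\item[(c)] The function $V=y^{-\sigma}u=(\vr/y)^\sigma U$ has the form $F+y^{2\gamma}G$, with $F$ and $G$ of class $C^1$ up to $M$. Here $F|_M=f$, $\p_yF=O(y)$, and $G|_M$ is a nonzero constant multiple of $P_{2\gamma}f$ \cite{GZ}.
\item[(d)] A solution of \eqref{e:poisson} on a connected open subset of $X$ that vanishes to infinite order at a point is identically zero \cite{Ar}.
\end{enumerate}

Put $J=\sqrt{\det g_y}$ in local coordinates. Then
\[
\Delta_{g_+}=y^2\p_y^2-(n-1)y\p_y+y^2J^{-1}(\p_yJ)\p_y+y^2\Delta_{g_y}.
\]
Substituting $u=y^\sigma V$ in \eqref{e:poisson} gives, with the Euclidean gradient and divergence,
\begin{equation}\label{e:V}
\Div(y^aA\nabla V)=y^aqV,\qquad A=J\begin{pmatrix}g_y^{-1}&0\\0&1\end{pmatrix},\qquad q=-\sigma\,\frac{\p_yJ}{y}.
\end{equation}
By (a), $A$ is $C^1$, and all $x$-derivatives of $A$ and $q$ are continuous up to $y=0$.

We call $V\in H^{1,a}(Q_r)$ a \emph{Neumann solution} if
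\begin{equation}\label{e:weak}
\int y^a(A\nabla V\cdot\nabla\phi+qV\phi)\,dz=0
\end{equation}
for all $\phi\in H^{1,a}$ with compact support in $Q_r$. The support may meet $\{y=0\}$. In (c), $V$ belongs to $H^{1,a}$, and $y^a\p_yV\to2\gamma G|_M$ uniformly as $y\to0$. So if $f$ is $\gamma$-harmonic on $B_2(p)$, then $V$ is a Neumann solution near each point of $B_2(p)$.

Since $y^{-a}$ is integrable, the Cauchy-Schwarz inequality gives, for any $V\in H^{1,a}(Q_r)$,
\begin{equation}\label{e:slice}
\|V(\cdot,y_2)-V(\cdot,y_1)\|_{L^2_x}^2\leq\int_{y_1}^{y_2}t^{-a}\,dt\,\int_{Q_r}y^a|\p_yV|^2\,dz,\qquad 0\leq y_1<y_2<r .
\end{equation}
In particular $\int_{\{y<\epsilon\}}y^aV^2\leq C\epsilon^{1+a}\|V\|_{H^{1,a}}^2$. These two inequalities reduce the Poincar\'e inequality and the Rellich theorem for $H^{1,a}$ to their unweighted versions.

\subsection{Tangential regularity}

\begin{lemma}\label{l:reg}
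Let $V$ be a Neumann solution in $Q_{2r}$, with trace $f=V(\cdot,0)$.
\begin{enumerate}
\item Every $\p_x^\beta V$ is continuous on $Q_r$, and $\sup_{Q_r}|\p_x^\beta V|\leq C_{\beta,r}\|V\|_{H^{1,a}(Q_{2r})}$.
\item $V\in C^1(Q_r)$ and $\p_yV=O(y)$.
\item If $f$ vanishes to infinite order at $0$, then $V(z)=O(|z|^k)$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight does not depend on $x$, and the $x$-derivatives of $A$ and $q$ are bounded. So difference quotients in $x$, applied to \eqref{e:weak}, give by induction
\[
\|\p_x^\beta V\|_{H^{1,a}(Q_{3r/2})}\leq C_{\beta,r}\|V\|_{H^{1,a}(Q_{2r})}.
\]
By \eqref{e:slice}, the map $y\mapsto V(\cdot,y)$ is continuous on $[0,r]$ with values in every $H^k_x$, with the corresponding bound. Sobolev embedding in $x$ gives (1).

Equation \eqref{e:V} reads $\p_y(y^aJ\p_yV)=y^aLV$, where $LV=qV-\p_i(Jg_y^{ij}\p_jV)$ involves only $x$-derivatives. By (1), $LV$ is bounded and continuous. Hence $y^aJ\p_yV$ has a uniform limit as $y\to0$, and this limit is zero by \eqref{e:weak}. Integrating,
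\begin{equation}\label{e:ode}
\p_yV(x,y)=\frac{y}{J(x,y)}\int_0^1\tau^a(LV)(x,\tau y)\,d\tau .
\end{equation}
This proves (2).

For (3), suppose that $\p_x^\beta V=O(|z|^k)$ for all $\beta$, which is true for $k=0$. Differentiating \eqref{e:ode} in $x$ and integrating in $y$ gives $\p_x^\beta V=\p_x^\beta f+O(|z|^{k+2})=O(|z|^{k+2})$. The claim follows by induction.
\end{proof}

\subsection{A trace inequality}

The next lemma converts \eqref{e:energy} into a condition on solid balls. We do not assume that the sphere $\p\cB_2(p)$ is smooth.

\begin{lemma}\label{l:trace}
For every $\Lambda$ there are $\delta\in(0,1)$ and $C$ such that every $\Lambda$-admissible pair satisfies
\[
\int_{\cB_2(p)}\vr^a|\nabla U|^2\leq C\int_{\cB_{2-\delta}(p)}\vr^aU^2 .
\]
\end{lemma}

\begin{proof}
Consider the unit speed minimizing geodesics of length $2$ in $\fX$ that start on $M$. Since $\bg$ is $C^1$, they are bounded in $C^2$. So their terminal points and velocities $(z,v)$ form a compact set.

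Given one such pair $(z_0,v_0)$, choose a chart at $z_0$ and a constant unit vector $e$ with $\bg(v_0,e)<0$. If $z_0\in M$, then $v_0$ is not normal to $M$, by \eqref{e:A}. In that case we use the coordinates $(x,y)$ and take $e$ with no $y$-component. In either case, $\vr^a$ changes by a bounded factor along segments near $z_0$ that are parallel to $e$.

The first variation formula gives $\dist(p,z+\xi)\leq2+\bg(v,\xi)+o(|\xi|)$ uniformly, where $p$ is the initial point of the geodesic. So there are $c>0$ and an open cone $\Gamma\ni e$ such that, whenever $(z,v)$ is near $(z_0,v_0)$,
\begin{equation}\label{e:cone}
\dist(p,z+\xi)\leq2-c|\xi|\qquad\text{for }\xi\in\Gamma,\ |\xi|<c .
\end{equation}
By compactness, finitely many choices of chart, $e$ and $\Gamma$ serve for all $p$.

Thus $\p\cB_2(p)$ is a union of boundedly many pieces of diameter less than $c$, on each of which \eqref{e:cone} holds with one of these choices. No two points of a piece differ by a vector in $\Gamma$. Each piece is therefore a uniformly Lipschitz graph over a subset of $e^\perp$. For small $t$, multiply
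\[
U(z)^2\leq2t\int_0^t|\p_eU(z+se)|^2\,ds+\frac4t\int_{t/2}^tU(z+se)^2\,ds
\]
by $\vr(z)^a$ and integrate over these graphs. We obtain
\begin{equation}\label{e:trace}
\int_{\p\cB_2(p)}\vr^aU^2\leq Ct\int_{\cB_2(p)}\vr^a|\nabla U|^2+\frac Ct\int_{\cB_{2-ct/2}(p)}\vr^aU^2 .
\end{equation}
Insert this in \eqref{e:energy}, and choose $t$ with $Ct\Lambda\leq1$ to absorb the gradient term.
\end{proof}

\section{Singular set in general Poincar\'e-Einstein manifolds}\label{s:main}

\subsection{Frequency and unique continuation}

\begin{proposition}\label{p:ucp}
If the trace of a Neumann solution $V$ vanishes to infinite order at a point, then $V\equiv0$ near that point.
\end{proposition}

\begin{proof}
Choose coordinates centered at the point with $A(0)=\mathrm{Id}$. Let $B_r^+$ be the Euclidean half ball and $S_r$ the curved part of its boundary. Set
\[
\nu=\frac z{|z|},\qquad\mu=A\nu\cdot\nu,\qquad Y=\frac{Az}{\mu},\qquad w=A\nabla V\cdot\nabla V,\qquad V_\nu=A\nabla V\cdot\nu .
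\]
Then $\mu=1+O(|z|)$ and $\nabla\mu=O(1)$. Both $Az$ and $Y$ have differential $\mathrm{Id}+O(|z|)$ and last component $y(1+O(|z|))$. With $m=n+1+a$, it follows that $\Div(y^aAz)$ and $\Div(y^aY)$ are both of the form $(m+O(|z|))y^a$. Define
\begin{gather*}
H(r)=\int_{S_r}y^a\mu V^2,\qquad K(r)=\int_{S_r}y^a\mu^{-1}V_\nu^2,\qquad D(r)=\int_{B_r^+}y^aw,\\
I(r)=\int_{S_r}y^aVV_\nu=D(r)+\int_{B_r^+}y^aqV^2 .
\end{gather*}
Here and below, the divergence theorem produces no term on $\{y=0\}$. Indeed, by Lemma \ref{l:reg}(2), each vector field we use has last component $O(y^{1+a})$.

Integrating $\Div(y^aV^2z)=y^a(mV^2+2Vz\cdot\nabla V)$ gives, for $r\leq r_0$ with $r_0$ small,
\begin{equation}\label{e:poincare}
\int_{B_r^+}y^aV^2\leq C(rH+r^2D),\qquad\text{and hence}\qquad D\leq2I+CrH .
\end{equation}
If $H(r)=0$ for some $r\leq r_0$, then $I(r)=0$, and \eqref{e:poincare} gives $V\equiv0$ on $B_r^+$. Suppose instead that $H>0$ on $(0,r_0]$, and put $N=rI/H$. By \eqref{e:poincare}, $0\leq rD/H\leq2N+Cr^2$. So $N\geq-\frac12$ after decreasing $r_0$.

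Differentiating $rH=\int_{B_r^+}\Div(y^aV^2Az)$ gives
\begin{equation}\label{e:H}
rH'=(m-1+O(r))H+2rI .
\end{equation}
Next consider the Rellich field $y^a\big(wY-2(Y\cdot\nabla V)A\nabla V\big)$. Its flux through $S_r$ is $rD'-2rK$. In its divergence the terms $\nabla^2V(Y,A\nabla V)$ cancel, and \eqref{e:V} leaves
\[
y^a\big((m-2+O(|z|))w-2qV\,Y\cdot\nabla V\big).
\]
Using \eqref{e:poincare} and $I'=D'+O(H)$, we obtain
\begin{equation}\label{e:I}
rI'=(m-2)I+2rK+O(r)(D+H).
\end{equation}
By the Cauchy-Schwarz inequality, $I^2\leq HK$. So \eqref{e:H} and \eqref{e:I} give
\[
N'=2r\,\frac{HK-I^2}{H^2}+O\Big(|N|+\frac{rD}H+r\Big)\geq-C(N+1).
\]
Thus $e^{Cr}(N+1)$ is nondecreasing, and $N$ is bounded on $(0,r_0]$. Now \eqref{e:H} gives $rH'\leq CH$, so $H(r)\geq cr^C$. This contradicts Lemma \ref{l:reg}(3).
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{p:compact}
Let $(f_j,p_j)$ be $\Lambda$-admissible. After passing to a subsequence and multiplying each $f_j$ by a nonzero constant, we have $p_j\to p$ and $f_j\to f$ in $C^\infty_{\rm loc}(B_2(p))$, where $f$ has finite order at every point of $B_2(p)$.
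\end{proposition}

\begin{proof}
We may assume that $p_j\to p$. The set $\Omega=\cB_2(p)\cap\overline X$ is connected, since a path in $\fX$ can be folded into $\overline X$ without changing its length. Hence $\Omega\cap X$ is connected too. Each compact subset of $\Omega$ lies in $\cB_2(p_j)$ for large $j$.

For large $j$ we also have $\cB_{2-\delta}(p_j)\subset\cB_{2-\delta/2}(p)$, with $\delta$ as in Lemma \ref{l:trace}. Normalize the extensions by
\[
\int_{\cB_{2-\delta/2}(p)}\vr^aU_j^2=1,
\]
which is possible by (d). By Lemma \ref{l:trace} and the Poincar\'e inequality, $U_j$ is bounded in $H^{1,a}_{\rm loc}(\Omega)$. A subsequence converges weakly in this space, and strongly in $L^{2,a}_{\rm loc}(\Omega)$, to some $U\not\equiv0$.

The function $u=\vr^\sigma U$ solves \eqref{e:poisson} in $\Omega\cap X$, and $V=(\vr/y)^\sigma U$ is a Neumann solution near each point of $B_2(p)$. By Lemma \ref{l:reg}(1) and the Arzel\`a-Ascoli theorem, $f_j$ converges in $C^\infty_{\rm loc}(B_2(p))$ to the trace $f$ of $V$. If $f$ vanished to infinite order at a point, then $u$ would vanish on an open set by Proposition \ref{p:ucp}. By (d) it would vanish on all of $\Omega\cap X$, a contradiction.
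\end{proof}

\subsection{Volume and measure estimates}

The remaining step does not involve the equation. It is a form of the theorem of \cite{BF}.

\begin{lemma}\label{l:rolle}
Let $f_j\to f$ in $C^\infty$ near $0\in\dR^n$, where $f$ has finite order $d$ at $0$. There are $\rho>0$ and $C$ such that $\Cov_r(\cZ(f_j)\cap B_\rho)\leq Cr^{1-n}$ for all large $j$ and all $r\in(0,1]$.
\end{lemma}

\begin{proof}
We may assume that $d\geq1$. Let $P$ be the leading Taylor polynomial of $f$ at $0$. The open cone $\{P\neq0\}$ contains a finite set $E$ of unit vectors on which no nonzero homogeneous polynomial of degree at most $d$ vanishes identically. By equivalence of norms,
\begin{equation}\label{e:norming}
|\nabla^kf_j(x)|\leq C\max_{e\in E}|\p_e^kf_j(x)|,\qquad k\leq d .
\end{equation}
Choose $\rho$ so that $|\p_e^df_j|\geq c$ and $|\nabla^df_j|\leq C$ on $B_{3\rho}$, for all $e\in E$ and all large $j$.

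Fix $R<\rho$. Call $x\in B_{2\rho}$ \emph{exceptional} if, for some $e\in E$ and $0\leq k<d$, the function $\p_e^kf_j$ has a zero on the segment $x+[-R,R]e$. By Rolle's theorem, $\p_e^kf_j$ has at most $d$ zeros on each chord of $B_{3\rho}$ parallel to $e$. By Fubini's theorem, the exceptional set has volume at most $CR$.

Let $x\in B_{2\rho}$ be a point that is not exceptional. We claim that $f_j$ has no zero near $x$. Suppose that $\psi$ has no zero on $[-l,l]$, and that $0<b\leq|\psi'|\leq\kappa b$ there. On $[-l/2,l/2]$ we then have
\[
\min|\psi|\geq bl/2,\qquad\max|\psi|\leq\min|\psi|+\kappa bl\leq(1+2\kappa)\min|\psi| .
\]
In particular $l|\psi'(0)|\leq2\kappa|\psi(0)|$. Apply this to $\psi(t)=\p_e^kf_j(x+te)$ for $k=d-1,\dots,0$ in turn, halving the interval each time. We get $R|\p_e^{k+1}f_j(x)|\leq C|\p_e^kf_j(x)|$ for all $k<d$ and $e\in E$. With \eqref{e:norming}, this gives
\[
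R^k|\nabla^kf_j(x)|\leq C|f_j(x)|\quad(k<d),\qquad R^d\sup_{B_{3\rho}}|\nabla^df_j|\leq C|f_j(x)| .
\]
By Taylor's formula, $|f_j(x')-f_j(x)|\leq C\theta|f_j(x)|$ whenever $|x'-x|\leq\theta R$ and $\theta\leq1$. Fix $\theta$ with $C\theta<1$. Then $f_j$ has no zero within distance $\theta R$ of $x$.

So for $r=\theta R$, the $r$-neighborhood of $\cZ(f_j)\cap B_\rho$ consists of exceptional points and has volume at most $Cr$. A maximal $r$-separated subset of $\cZ(f_j)\cap B_\rho$ therefore has at most $Cr^{1-n}$ points. This proves the lemma for $r<\theta\rho$, and it is trivial for larger $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If \eqref{e:cover} fails, there are $\Lambda$-admissible pairs $(f_j,p_j)$ and radii $r_j\in(0,1]$ with
\[
r_j^{n-1}\Cov_{r_j}\big(\cZ(f_j)\cap B_{3/2}(p_j)\big)\to\infty .
\]
Pass to the limit $(f,p)$ of Proposition \ref{p:compact}. Lemma \ref{l:rolle} applies in a chart at each point of $\overline{B_{7/4}(p)}$, and finitely many of the resulting neighborhoods cover this compact set. Since it contains $B_{3/2}(p_j)$ for large $j$, we reach a contradiction.

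Letting $r\to0$ in \eqref{e:cover} gives $\cH^{n-1}(\cZ(f)\cap B_1(p))\leq C$. Both $\cS(U)$ and $\fS(f)$ are subsets of $\cZ(f)$, so \eqref{e:true} follows.
\end{proof}

\section{Estimates in codimension two}\label{s:codim2}

\subsection{A counterexample in the model case}

We perturb a degenerate solution by a very small oscillating one. A similar device is used for harmonic functions in \cite{Ko}. The perturbation comes from an approximation argument in the spirit of \cite{DSV,GSU}.

\begin{proof}[Proof of Theorem \ref{t:counter}]
Take the radius of $h$ so large that \eqref{e:A} holds and $\overline{\cB_2(p)}$ misses the antipode of $p$. We use the upper half-space model, with $p=0$ and the antipode at infinity. Then $h=\lambda^2dx^2$, where $\lambda$ is a constant multiple of $(1+|x|^2)^{-1}$, and $\cB_2(p)\cap\overline X\subset\{|z|<R\}$ for some $R$.

Write $x=(x',x_n)$ and $\xi=(\xi',t)$ for points of $\dR^n$, and fix a ball $W\Subset\{t>R\}$. For $\psi\in C_c^\infty(W)$, let $\tilde\psi$ be its odd extension in $t$, and set
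\[
V_\psi(x,y)=\int_{\dR^n}\frac{\tilde\psi(\xi)\,d\xi}{(|x-\xi|^2+y^2)^\sigma},\qquad F_\psi=V_\psi(\cdot,0),\qquad f_\psi=\lambda^{-\sigma}F_\psi .
\]
The function $|x|^{2\sigma}F_\psi$ is smooth in $x/|x|^2$ at infinity, so $f_\psi\in C^\infty(S^n)$. The corresponding solution of \eqref{e:poisson} is $y^\sigma V_\psi$. Since $F_\psi$ is a Riesz potential, $(-\Delta)^\gamma F_\psi=c\tilde\psi$. By conformal covariance, $f_\psi$ is $\gamma$-harmonic on $B_2(p)$.

The function $F_\psi$ is odd in $x_n$. Differentiating under the integral, we find
\begin{equation}\label{e:odd}
F_\psi(x)=x_n\,\cR\psi(x')+O(|x_n|^3),\qquad\cR\psi(x')=4\sigma\int_Wk(x'-\xi',t)\,\psi(\xi)\,d\xi,
\end{equation}
where $k(\xi)=t|\xi|^{-2\sigma-2}$. We need two properties of $\cR$.

\emph{The kernel of $\cR$ is not trivial.} A direct computation gives $\Div(t^b\nabla|\xi|^{-2\sigma-2})=0$ in $\{t>0\}$ for $b=4-2\gamma$. This equation is invariant under translations in $\xi'$. Take $0\neq\chi\in C_c^\infty(W)$ and put $\psi_0=t^{-1}\Div(t^b\nabla\chi)$. Integration by parts gives $\cR\psi_0\equiv0$. Also $\psi_0\neq0$, because $\int t\psi_0\chi=-\int t^b|\nabla\chi|^2<0$.

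\emph{The range of $\cR$ is dense in $C^1(\{|x'|\leq R\})$.} A continuous functional that annihilates the range defines a compactly supported distribution $T$ on $\dR^{n-1}$. The function $(T*k(\cdot,t))(\xi')$ is real analytic in $\{t>0\}$ and vanishes on $W$, so it vanishes identically. The kernels $k(\cdot,t)$ are multiples of dilates of one positive function, which is integrable because $2\sigma+2>n-1$. After normalization they form an approximate identity as $t\to0$. Hence $T=0$, and density follows from the Hahn-Banach theorem.

The integrals in \eqref{e:energy} are finite for every $f_\psi$, by (c) and \eqref{e:trace}. For $\psi=\psi_0$ the denominator is positive. Otherwise $V_{\psi_0}$, cut off by zero outside $\cB_2(p)$, would be a valid test function for its own equation $\Div(y^a\nabla V_{\psi_0})=0$. Then $V_{\psi_0}$ would be constant on $\cB_2(p)$, hence zero by analyticity and decay, contradicting $\psi_0\neq0$. Put
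\[
\Lambda=\cE_{f_{\psi_0}}(p,2)+1 .
\]

Fix a cube about $0$ inside $B_1(p)$, and let $K$ be large. Choose $\psi$ with $\cR\psi$ very close to $\sin(Kx_1)$ in $C^1$. By the implicit function theorem, the set
\[
Z=\{(x',0):\cR\psi(x')=0,\ \nabla\cR\psi(x')\neq0\}
\]
contains at least $cK$ disjoint graphs over the variables $x_2,\dots,x_{n-1}$ that cross the cube. When $n=2$ these are points. Thus $\cH^{n-2}(Z\cap B_1(p))\geq cK$.

Let $f=f_{\psi_0}+\epsilon f_\psi$. The numerator and the denominator in \eqref{e:energy} are quadratic forms in $f$, so $(f,p)$ is $\Lambda$-admissible for small $\epsilon>0$. By \eqref{e:odd}, the leading Taylor polynomial of $f$ at $(x_0',0)\in Z$ is a positive multiple of
\[
x_n\,\nabla\cR\psi(x_0')\cdot(x'-x_0').
\]
This quadratic is harmonic for the Euclidean inner product, and hence for $h$ at that point. So $Z\subset\uS(f)$ and $\cH^{n-2}(\uS(f)\cap B_1(p))\geq cK$, with $c$ and $\Lambda$ independent of $K$.
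\end{proof}

For $r=1/K$, the $r$-neighborhood of $\uS(f)$ in $B_1(p)$ has $h$-volume at least $cr$ in this example. So the uniform bound $Cr^{2-\tau}$ for $\uS(f)$ in \cite[Theorem 1.3]{JSZ}, with volume taken in $M$, fails as well.

\subsection{The quantitative stratum}

The following analogue of Lemma \ref{l:rolle} again uses no equation. Counting bad scales is an idea from \cite{CNV}, and slicing by two-planes is used in \cite{HHL}. Confining singular points to cones rather than to planes appears in \cite{EJS}.

\begin{lemma}\label{l:stratum}
In the setting of Lemma \ref{l:rolle}, fix $\eta\in(0,1)$ and a smooth metric near $0$. There are $\rho>0$ and $C$ such that $\Cov_r(\cS_\eta(f_j)\cap B_\rho)\leq Cr^{2-n}$ for all large $j$ and all $r\in(0,1]$.
\end{lemma}

\begin{proof}
We may assume that $d\geq1$ and that the metric is Euclidean at $0$. For large $j$ and $x\in\cZ(f_j)$ near $0$, write
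\[
f_j(x+\xi)=\sum_{k=1}^d\alpha_kP_{k,x}(\xi)+O(|\xi|^{d+1}),
\]
where $P_{k,x}$ is homogeneous of degree $k$, $\|P_{k,x}\|=1$, $\alpha_k\geq0$ and $\alpha_d\geq c$. The constants are uniform in $j$ and $x$.

Given $\theta\in(0,1)$, call a scale $s$ \emph{good at $x$} if one of the numbers $\alpha_ks^k$ is at least $\theta^{-1}$ times each of the others. If $s\leq2\theta$ is good, then for this $k$,
\begin{equation}\label{e:good}
\frac{f_j(x+s\xi)}{\alpha_ks^k}=P_{k,x}(\xi)+O(\theta),\qquad|\xi|\leq3 .
\end{equation}
At any other scale, two nonzero numbers $\alpha_ks^k$ are within a factor $\theta^{-1}$ of each other. So the bad scales at $x$ lie in at most $Q=Q(d,\theta)$ dyadic intervals.

Fix a tuple $(P_1,\dots,P_d)$, with $P_k$ homogeneous of degree $k$ and $\|P_k\|=1$. Let $\Xi_k$ be the cone of zeros of $P_k$ at which its leading Taylor polynomial is not in $\cP$. At such a zero, of order $m$, all derivatives of $P_k$ of order $m-1$ vanish, and two of them have independent gradients. So $\Xi_k$ lies in a countable union of submanifolds of codimension two. Being a cone, it meets the unit sphere in an $\cH^{n-2}$-null set, which almost every great circle misses. Choose a two-plane $\Pi$ that meets every $\Xi_k$ at most at $0$.

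\emph{Claim.} If $\theta$ is small enough, the following holds. Let $x\neq x'$ be points of $\cS_\eta(f_j)\cap B_\theta$ with $\max_k\|P_{k,x}-P_k\|<\theta$ and $\dist(x'-x,\Pi)\leq\theta|x'-x|$. Then $s=|x'-x|$ is bad at $x$.

Otherwise take counterexamples with $\theta\to0$. Along a subsequence, the functions \eqref{e:good} converge uniformly to some $P_k$, and $(x'-x)/s$ converges to a unit vector $\xi\in\Pi$ with $P_k(\xi)=0$. Since $\xi\notin\Xi_k$, the polynomial $P_k$ is $(\eta/2,t)$-symmetric at $\xi$ for some $t\in(0,1)$. By uniform convergence, $f_j$ is eventually $(\eta,ts)$-symmetric at $x'$, with $ts<\eta$. This contradicts $x'\in\cS_\eta(f_j)$ and proves the claim.

The tuples form a compact set, so finitely many of their $\theta$-neighborhoods cover it. Let $\rho$ be the least of these values of $\theta$. Split $\cS_\eta(f_j)\cap B_\rho$ into boundedly many parts, according to the neighborhood that contains $(P_{k,x})_k$. Take an $r$-separated subset of one part. Cover its projection to $\Pi^\perp$ by $Cr^{2-n}$ sets of diameter at most $\theta r$, and let $F$ consist of the points lying over one of these sets. By the claim, the distances from any point of $F$ to the others lie in at most $Q$ dyadic intervals.

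It remains to see that a finite set $F$ with this property has at most $C_n^Q$ points. This is clear if $Q=0$. If $F$ has at least two points, split it into $C_n$ subsets of diameter less than $\frac14\diam F$. Every point of $F$ is at distance at least $\frac12\diam F$ from some other point of $F$. So each subset has the same property with $Q-1$ in place of $Q$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:codim2}]
For (1), repeat the proof of Theorem \ref{t:main} with Lemma \ref{l:stratum} in place of Lemma \ref{l:rolle}.

For (2), take a sequence as in the proof of Proposition \ref{p:compact}. As before, it suffices to prove the bound for large $j$ near each point of the compact set $\overline{B_{5/4}(p)}\times[0,\frac12]\subset\Omega$.

Consider first a point of $M$, and choose coordinates centered there with $A(0)=\mathrm{Id}$. The coefficients $A$ and $q$ are now smooth up to $y=0$. Induction in \eqref{e:ode} bounds all derivatives of $V_j$, so $V_j\to V$ smoothly up to the boundary. Extend these functions across $\{y=0\}$ by a continuous linear extension operator \cite{Se}. The limit $V$ has finite order $d$ at $0$, since its trace has finite order. By (b), $U_j$ and $V_j$ have the same singular points. By Lemma \ref{l:stratum} in $\dR^{n+1}$, it is enough to find $\eta$ such that, for large $j$, the singular points of $V_j$ in $\{y\geq0\}$ near $0$ lie in $\cS_\eta(V_j)$.

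If there is no such $\eta$, then along a subsequence $V_j$ is $(\eta_j,s_j)$-symmetric at singular points $z_j=(x_j,y_j)\to0$, with $y_j\geq0$ and $s_j<\eta_j\to0$. The function $V_j(z_j+s_j\,\cdot)$ is a polynomial of degree at most $d$ and norm at least $cs_j^d$, up to an error $O(s_j^{d+1})$ in $C^2$. After normalization, a subsequence therefore converges in $C^2$ to some $P=\pm\ell^m$. We have $m\geq2$, because $\nabla P(0)=0$.

We may assume that $y_j/s_j\to t\in[0,\infty]$. If $t=\infty$, then \eqref{e:V} gives $\Delta P=0$ in the limit, which is impossible. If $t<\infty$, it gives $(t+y)\Delta P+a\,\p_yP=0$, that is,
\[
(m-1)(t+y)+a(\p_y\ell)\,\ell=0 .
\]
Differentiating in $y$ yields $m-1+a(\p_y\ell)^2=0$. This is impossible because $|a|<1$.

At a point of $X$, we argue in the same way with $u_j=\vr^\sigma U_j$. These converge smoothly to $u$, which has finite order by (d), and the limiting equation is $\Delta P=0$.
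\end{proof}

\end{document}
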